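# Short proofs of Seade's theorems on non-abelian LVM manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, complete proofs of the three main theorems of Seade's *Non-abelian LVM manifolds*. The tangency construction, rational or irrational, follows from the inequality $e^x\ge 1+x$. The analytic invariants of Seade's examples follow from the observation that the acting group contains a contracting homothety. No sheaf cohomology is needed.

## 1. Statements and previous work

López de Medrano and Verjovsky [LV] and Meersseman [M] built compact complex manifolds from the tangencies of a diagonal action of $\mathbb C^k$ with the spheres of $\mathbb C^n$. Seade [S, Theorems A and B] extended the construction to non-abelian Samelson groups. He used it to produce manifolds with no maximal torus action [S, Theorem C]. His are the only proofs we know. We reprove all three theorems, the last in its more precise form [S, Theorem 9.1].

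### The construction

Let $K\subset U(n)$ be a compact connected group with complexification $S$. Let $\mathfrak z$ be a real space of diagonal skew-Hermitian matrices commuting with $K$, such that $\mathfrak k=\operatorname{Lie}K\oplus\mathfrak z$ has even dimension $2k$. The group $\exp\mathfrak z$ need not be closed. Put $\mathfrak p=i\mathfrak k$.

Let $\mathfrak t$ be the sum of $\mathfrak z$ and the Lie algebra of a maximal torus of $K$, and let $\mathfrak n^+$ be the sum of the positive root spaces. Choose a complex subspace $\mathfrak a$ with $\mathfrak t^{\mathbb C}=\mathfrak a\oplus\mathfrak t$. The associated *Samelson group* is $G=\exp\mathfrak a\,\exp\mathfrak n^+$, with Lie algebra $\mathfrak g=\mathfrak a\oplus\mathfrak n^+$ of complex dimension $k$. Put
$$H^*=\{z\ne0:\langle Pz,z\rangle=0\text{ for all }P\in\mathfrak p\},\qquad \mathcal S=GH^*,\qquad N=H^*/\mathbb C^*.$$
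The data are *admissible* if $H^*\neq\varnothing$ and $Pz\ne0$ whenever $z\in H^*$ and $0\ne P\in\mathfrak p$. For $\mathfrak z=0$, the second condition says that $K$ has finite stabilizers on $H^*$.

**Theorem 1** ([S, Theorems A and B]). *Suppose the data are admissible.*

1. *$H^*$ is the tangency locus of the $G$-orbits with the spheres, and each tangency is a leafwise non-degenerate minimum of $\|z\|^2$. The set $H^*$ is a submanifold, $\mathcal S$ is open, and $G\times H^*\to\mathcal S$ is a diffeomorphism. In particular, each orbit in $\mathcal S$ meets $H^*$ exactly once.*
2. *$N$ is a compact complex manifold of dimension $n-k-1$, namely the leaf space $G\backslash\mathbb P(\mathcal S)$.*
3. *If $\mathfrak z=0$, then $N\to S\backslash\mathbb P(\mathcal S)$ is a holomorphic orbifold bundle whose model fibre is $K$ with its Samelson complex structure $G\backslash S$. If moreover $K$ is not abelian, $N$ is not Kähler.*

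### The examples

Let $m\ge5$ and $\operatorname{Im}\tau>0$. Let $\omega_1,\dots,\omega_m$ be distinct points of the unit circle, no two antipodal, and put $\Omega=\operatorname{diag}(\omega_j)$. Write points of $\mathbb C^{2\times m}\oplus\mathbb C$ as $(M,c)$, where $M$ has columns $v_j=(x_j,y_j)^t$ and minors $p_{ij}=x_iy_j-x_jy_i$.

Let $K=SU(2)$ act on $M$ by left multiplication, and let $\mathfrak z$ be spanned by $iY_0,iY_1,iY_2$, where
$$Y_0(M,c)=(M,-c),\quad Y_1(M,c)=(M\operatorname{Re}\Omega,0),\quad Y_2(M,c)=(M\operatorname{Im}\Omega,0).$$
With $h=\operatorname{diag}(1,-1)$ and $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, take
$$\mathfrak a=\mathbb C(h+\tau Y_0)\oplus\mathbb C(Y_1+iY_2),\qquad \mathfrak n^+=\mathbb CE.$$
Since $\tau\notin\mathbb R$, no non-zero element of $\mathfrak a$ is skew-Hermitian, so this defines a Samelson group. Put
$$\Lambda(M)=\{\omega_i+\omega_j:p_{ij}(M)\ne0\},\qquad U=\{M:0\in\operatorname{int}\operatorname{conv}\Lambda(M)\}.$$
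The stable locus $\mathrm{Gr}^s\subset\mathrm{Gr}(2,m)$ is the set of row spaces of matrices in $U$. We use two conditions.

- **(H)** Every open half of the unit circle contains at least two of the $\omega_j$.
- **(R)** If $a\in\mathbb Z^m$ and $\sum a_j=\sum a_j\omega_j=0$, then $a=0$.

Lemma 3 shows that (H) is equivalent to Seade's condition (G), which says that the complement of $U$ has codimension at least three.

**Theorem 2** ([S, Theorems C and 9.1]). *Assume (H). Then the data are admissible, and*
$$N=\Big\{M:\ MM^*=\tfrac12I,\ \ \sum\omega_j\|v_j\|^2=0\Big\}$$
*is a compact complex manifold of dimension $2m-3$ with the following properties.*

1. *$N$ is $4$-connected and has no symplectic form.*
2. *$N$ is a holomorphic bundle of Hopf surfaces over the compact complex manifold $Z=\mathrm{Gr}^s/\exp(\mathbb C\Omega)$, of dimension $2m-5$.*
3. *If (R) holds, the meromorphic function field of $N$ is purely transcendental of degree $m-2$, and every holomorphic map from $N$ to a projective space is constant.*
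4. *$\operatorname{Aut}^0(N)$ is abelian of complex dimension $m-1$, and its maximal compact subgroup is a torus of real dimension $m+1$.*

*Consequently $N$ has no maximal torus action and is not homogeneous. Under (R) it is not a Samelson-fibre bundle over a projective orbifold. Weights satisfying (H) and (R) exist for every $m\ge5$; for $m=5$ one may take the regular pentagon.*

### What is new

The theorems are Seade's. The contribution here is the following simplification of the proofs, together with the criterion (H).

| Step | In [S] | Here |
|---|---|---|
| Global transversal | Decomposition $S=GK$, a commutator computation, a convexity argument, and a recheck in the irrational case | Identity (2.1) |
| Orbifold bundle; non-Kähler property | Properness of the $S$-action and slices; the Borel–Remmert theorem | Inverse function theorem along a compact fibre; $H^2(K)$ |
| Codimension estimate | Matroid strata, treated family by family | Three minors, for all weights |
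| Meromorphic functions | Scheja's theorem, $\operatorname{Pic}U=0$, and an equation solved in power series | One limit (Lemma 5) |
| Projective maps | The same tools, and polygons in $\mathbb R^3$ | Shrinking a column to zero |
| Vector fields | Scheja's theorem, linearization, and a normalizer computation | Lemma 5 applied to logarithmic derivatives |

Identity (2.1) is a form of Kempf–Ness convexity [KN]. From [S] we keep the affine model $U$ and its Plücker potential, the general position argument, the generators of the function field, the use of matrices with a zero column, and the final dimension counts. Lemma 5 is essentially the classical description of meromorphic functions on a Hopf manifold. For meromorphic functions in the abelian case, see [M, Theorem 4], [PUV] and [T].

Besides elementary differential topology, we use three classical results.

- **Compact groups.** Each element of $S$ is $ue^Q$ with $u\in K$ and $Q\in i\operatorname{Lie}K$. A compact connected Lie group is finitely covered by the product of a torus and a compact semisimple group. A non-trivial compact connected semisimple group has real cohomology $H^1=H^2=0$ and $H^3\neq0$.
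- **Levi's theorem.** Meromorphic functions extend across analytic subsets of codimension at least two.
- **Bochner–Montgomery** [BM]. The automorphism group of a compact complex manifold is a complex Lie group whose Lie algebra consists of the holomorphic vector fields.

## 2. Proof of Theorem 1

We start with two remarks about $G$.

**(a)** *If $g\in G$, then $g^*g=e^P$ with $P\in\mathfrak p$.* Indeed, $g=ue^Qe^w$ with $ue^Q\in S$ and $w\in\mathfrak z^{\mathbb C}$, so $P=2Q+w+w^*$.

**(b)** *If $a\in\mathfrak a$, $\nu\in\mathfrak n^+$ and $e^ae^\nu$ is unitary, then $a=\nu=0$.* In a suitably ordered orthonormal basis of weight vectors, $a$ is diagonal and $\nu$ is strictly upper triangular. A triangular unitary matrix is diagonal, so $\nu=0$ and $a\in\mathfrak a\cap\mathfrak t=0$.

By (b), $G\cong\mathfrak a\ltimes\exp\mathfrak n^+$. Thus $G$ is biholomorphic to $\mathbb C^k$ and agrees with the abstract group $\widetilde G$ of [S, §5]. Also by (b), the real linear map $\mathfrak g\to\mathfrak p$, $\xi\mapsto\xi+\xi^*$, is injective. It is therefore bijective, by dimension.

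### Part 1

For $\eta\in\mathfrak g$, the derivative of $\|e^{t\eta}z\|^2$ at $t=0$ is $\mu_\eta(z)=\langle(\eta+\eta^*)z,z\rangle$. So $H^*$ is the tangency locus.

Let $z\in H^*$, $g\in G$ and $g^*g=e^P$. Since $\langle Pz,z\rangle=0$,
$$\boxed{\ \|gz\|^2-\|z\|^2=\langle(e^P-1-P)z,z\rangle.\ }\tag{2.1}$$
Now $e^x-1-x>0$ for real $x\ne0$, so the right side is positive unless $Pz=0$. In that case $P=0$ by admissibility, and $g=1$ by (b). Hence $\|gz\|>\|z\|$ for all $g\neq1$. If such a $gz$ were also in $H^*$, the reverse inequality would hold too. Therefore $G\times H^*\to\mathcal S$ is bijective.

For $g=e^\xi$ we have $P=\xi+\xi^*+O(|\xi|^2)$, so (2.1) equals
$$\tfrac12\|(\xi+\xi^*)z\|^2+O(|\xi|^3).$$
Thus the Hessian of $g\mapsto\|gz\|^2$ at $1$ is positive definite. This Hessian is the pairing $(\eta,\xi)\mapsto d\mu_\eta(\xi z)$. Its non-degeneracy shows that the equations $\mu_\eta=0$ define a submanifold, and that $(\xi,v)\mapsto\xi z+v$ is an isomorphism $\mathfrak g\oplus T_zH^*\to\mathbb C^n$. By equivariance, $G\times H^*\to\mathbb C^n$ is a local diffeomorphism everywhere. This proves part 1.

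### Part 2

Dividing by scalars gives an equivariant diffeomorphism $G\times N\to\mathbb P(\mathcal S)$, and $N$ is closed in $\mathbb P^{n-1}$. So the holomorphic action of $G$ on $\mathbb P(\mathcal S)$ is free and proper, with compact quotient $N$. Hence $N$ is a complex manifold of dimension $n-1-k$, with charts given by holomorphic transversals to the orbits. The projection $\mathbb P(\mathcal S)\to N$ is a holomorphic principal $G$-bundle.

### Part 3

Let $\mathfrak z=0$ and fix $z\in H^*$. Since $g\mapsto gz$ is an embedding, $G$ is an embedded subgroup of $S$, hence closed. Put $F=G\backslash S$. By (b), $\mathfrak s:=\operatorname{Lie}S=\mathfrak g\oplus\mathfrak k$, and $K\to F$ is an injective local diffeomorphism. It is onto because $K$ is compact and $F$ is connected. Thus $F\cong K$; this is Samelson's complex structure [Sa]. As $K$ preserves $H^*$, we also get $\mathcal S=SH^*$.

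We have $\mathfrak sz\perp z$. The map $\mathfrak s\to\mathfrak sz$ is injective, by part 1, admissibility and the inclusion $\mathfrak kz\subset T_zH^*$. So the stabilizer $\Gamma$ of $[z]$ in $K$ is finite. It preserves the ball
$$W=\{[z+v]:\ v\perp\mathbb Cz+\mathfrak sz,\ \|v\|<\varepsilon\}.$$
For small $\varepsilon$, the action map $S\times W\to\mathbb P(\mathcal S)$ is a local biholomorphism along $S\times\{[z]\}$. It induces
$$\psi:F\times_\Gamma W\longrightarrow N.$$
Along the compact central fibre $K/\Gamma$, the map $\psi$ is a local biholomorphism. On that fibre it is the injective map $u\Gamma\mapsto u[z]$. After shrinking $\varepsilon$, it is therefore an open embedding.

The image $G\backslash SW$ of $\psi$ is a union of fibres of $N\to S\backslash\mathbb P(\mathcal S)$. Injectivity of $\psi$ shows that $S$-equivalent points of $W$ are $\Gamma$-equivalent. So the projection is locally $F\times_\Gamma W\to W/\Gamma$, as required. The charts $W$ are compatible, being holomorphic transversals to the $S$-orbits. The base is Hausdorff, being $K\backslash N$.

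Finally, a Kähler form on $N$ pulls back to a Kähler form on $F\cong K$, and then on a finite cover $K_0\times T_0$ with $K_0$ semisimple and $T_0$ a torus. Its class comes from $T_0$ and has non-zero $k$-th power. Hence $\dim T_0=2k$, and $K$ is abelian. ∎

## 3. The examples: geometry

In the setting of Theorem 2, the equations of $H^*$ say that $MM^*$ is scalar, $\operatorname{tr}MM^*=|c|^2$, and $\sum\omega_j\|v_j\|^2=0$. So $c\ne0$ on $H^*$, and in the chart $c=1$ the set $N$ is as stated. In this chart $G=B\times\mathbb C$ acts by
$$M\longmapsto bMe^{w\Omega},\qquad b=\begin{pmatrix}e^{(2\tau+1)s}&*\\0&e^{(2\tau-1)s}\end{pmatrix}\in B,\qquad s,w\in\mathbb C.\tag{3.1}$$
The numbers $2\tau\pm1$ are independent over $\mathbb R$, so the diagonal entries of $b$ can have any two positive moduli. The Gram–Schmidt process therefore gives $GL_2=B\cdot U(2)$.

**Lemma 3.** *The complement $\Delta$ of $U$ is algebraic. It has codimension at least three if and only if (H) holds.*

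*Proof.* We have $M\in\Delta$ exactly when, for some unit vector $u\in\mathbb R^2=\mathbb C$,
$$p_{ij}(M)=0\quad\text{whenever}\quad u\cdot(\omega_i+\omega_j)>0.\tag{3.2}$$
Only finitely many systems of equations occur, so $\Delta$ is algebraic. If (H) fails, there are $u$ and $j$ with $u\cdot\omega_i\le0$ for all $i\ne j$. Then $\Delta$ contains $\{v_j=0\}$, which has codimension two.

Assume (H), so that any two consecutive gaps between weights add up to less than $\pi$. Given $u$, renumber so that $\omega_1,\dots,\omega_4$ are consecutive and $u$ lies on the closed arc from $\omega_2$ to $\omega_3$. The arcs $\omega_1\omega_3$, $\omega_2\omega_3$ and $\omega_2\omega_4$ contain $u$ and are shorter than $\pi$. So $u$ makes an acute angle with their midpoints, and (3.2) gives
$$p_{13}=p_{23}=p_{24}=0.$$
Then either $v_2=0$ and $p_{13}=0$, or $v_3=0$ and $p_{24}=0$, or $v_1,\dots,v_4$ lie on one line through $0$. Each alternative has codimension three. ∎

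From now on assume (H). In particular $U\ne\varnothing$.

**Lemma 4.** *$U=GN$, and the data are admissible.*

*Proof.* If $MM^*=\frac12I$, then $\sum_j|p_{ij}|^2=\frac12\|v_i\|^2$. So $N$ is defined by $MM^*=\frac12I$ and
$$\sum_{i<j}(\omega_i+\omega_j)|p_{ij}|^2=0.\tag{3.3}$$

If $M\in U$, the function $w\mapsto\sum_{i<j}|p_{ij}(M)e^{w(\omega_i+\omega_j)}|^2$ tends to infinity with $|w|$. At a minimum, $Me^{w\Omega}$ satisfies (3.3). An element of $B$ then arranges $MM^*=\frac12I$ and preserves (3.3). Hence $U\subset GN$, and $N\neq\varnothing$.

Conversely, let $M\in N$. It has rank two, and it has at least three non-zero columns because no two weights are antipodal. So $p_{ij}p_{il}\ne0$ for some distinct $i,j,l$. The non-zero vectors $\omega_i+\omega_j$ and $\omega_i+\omega_l$ are perpendicular to two different chords through $\omega_i$. Thus $\Lambda(M)$ spans $\mathbb R^2$. By (3.3), $0$ is a strictly positive combination of all the points of $\Lambda(M)$, so $M\in U$. Since $U$ is $G$-invariant, $GN\subset U$.

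Finally, suppose that $P=Q+\sum t_\alpha Y_\alpha\in\mathfrak p$ kills $(M,1)$, where $M\in N$ and $Q$ is traceless Hermitian. The last coordinate gives $t_0=0$. Then $e^P$ fixes $M$ and multiplies $p_{ij}$ by $e^{(t_1,t_2)\cdot(\omega_i+\omega_j)}$. Since $\Lambda(M)$ spans, $t_1=t_2=0$. So $QM=0$, and $Q=0$. ∎

Theorem 1 now applies with $n=2m+1$ and $k=3$. It gives $U\cong G\times N$ and $\dim_{\mathbb C} N=2m-3$.

### Proof of Theorem 2(1)

The set $\Delta$ is a finite union of submanifolds of real codimension at least six. By general position, every sphere of dimension at most four in $U$ bounds a ball in $U$. So $U$ and its retract $N$ are $4$-connected. Since $N$ is compact and $H^2(N;\mathbb R)=0$, it has no symplectic form. ∎

### Proof of Theorem 2(2)

Write $M\in U$ uniquely as $bM_0e^{w\Omega}$ with $M_0\in N$. Since $GL_2=B\cdot U(2)$ and $U(2)$ preserves $N$, the smooth function $M\mapsto w$ is $GL_2$-invariant. It descends to a $\mathbb C$-equivariant map $\mathrm{Gr}^s\to\mathbb C$. So $\mathbb C$ acts freely and properly on $\mathrm{Gr}^s$, and $Z$ is a complex manifold of dimension $2m-5$. It is compact, being an image of $N$.

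Thus $U\to Z$ is a holomorphic principal $(GL_2\times\mathbb C)$-bundle. Dividing by $B\times\mathbb C$ shows that $N\to Z$ is a holomorphic bundle with fibre $B\backslash GL_2=(B\cap SL_2)\backslash SL_2$.

By (3.1), $B\cap SL_2$ consists of the upper triangular matrices in $SL_2$ whose lower right entry is a power of $\lambda=-e^{-\pi i/(2\tau)}$, and $|\lambda|<1$. Taking the second row identifies the fibre with the Hopf surface $(\mathbb C^2\setminus0)/\lambda^{\mathbb Z}$. ∎

## 4. The examples: functions and vector fields

Taking $s=2\pi i$ in (3.1) shows that $G$ contains the homothety
$$M\longmapsto qM,\qquad q=e^{4\pi i\tau},\qquad |q|<1.$$

**Lemma 5.** *Let $f$ be a $G$-invariant meromorphic function, defined outside a $G$-invariant algebraic subset of $\mathbb C^{2\times m}$ of codimension at least two. Then $f$ is a quotient of homogeneous polynomials of the same degree.*

*Proof.* Assume $f\neq0$. By Levi's theorem, $f$ extends to $\mathbb C^{2\times m}$. Near $0$ it is a quotient of two convergent power series. Let $\alpha$ and $\beta$ be their lowest homogeneous parts, of degrees $d$ and $e$. For generic $M$,
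$$f(M)=f(q^\ell M)=q^{\ell(d-e)}\Big(\frac{\alpha(M)}{\beta(M)}+o(1)\Big)\qquad(\ell\to\infty).$$
Hence $d=e$ and $f=\alpha/\beta$. ∎

Let $T=(\mathbb C^*)^{m+1}$ act on $U$ by scaling the $m$ columns and the first row. In the coordinates $y_j$ and $\sigma_j=x_j/y_j$, the group $T\exp(\mathbb CE)$ consists of the maps
$$y_j\mapsto d_jy_j,\qquad \sigma_j\mapsto a\sigma_j+a'\qquad(d_j,a\in\mathbb C^*,\ a'\in\mathbb C).\tag{4.1}$$
It contains $G$ as a normal subgroup, so $T$ acts on $N$. The subgroup $A=G\cap T\cong\mathbb C^2$ multiplies $x_j$ by $e^{(2\tau+1)s+\omega_jw}$ and $y_j$ by $e^{(2\tau-1)s+\omega_jw}$. These $2m$ characters are distinct.

### Proof of Theorem 2(3)

A meromorphic function on $N$ is a $G$-invariant meromorphic function $f$ on $U$. If $f\neq0$, Lemma 5 writes it as a quotient of coprime forms of one degree $d$. By unique factorization, each element of $A$ multiplies both forms by the same constant. So all their monomials have the same $A$-character.

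A monomial of degree $d$, with degree $e$ in the first row and degree $n_j$ in column $j$, has character
$$\exp\Big(\big((2\tau-1)d+2e\big)s+w\sum n_j\omega_j\Big).$$
For fixed $d$, this determines $e$ and, by (R), every $n_j$. Hence $f$ is $T$-invariant, and so it is invariant under all the maps (4.1). The rational invariants of (4.1) are exactly the rational functions of
$$\frac{\sigma_j-\sigma_1}{\sigma_2-\sigma_1},\qquad 3\le j\le m,$$
as one sees by normalizing $y_j=1$, $\sigma_1=0$ and $\sigma_2=1$. These $m-2$ algebraically independent functions therefore generate the function field of $N$.

Now let $\varphi:U\to\mathbb P^r$ be the pull-back of a holomorphic map on $N$. Its affine coordinates are meromorphic functions on $N$, so $\varphi$ is $T$-invariant. Fix $j$, and let $M'$ be $M$ with column $j$ replaced by zero. Since $\{v_j=0\}$ has codimension two, Lemma 3 gives $M'\in U$ for generic $M$. Scaling column $j$ to zero gives $\varphi(M)=\varphi(M')$ by continuity. So the derivatives of $\varphi$ with respect to $v_j$ vanish. This holds for every $j$, so $\varphi$ is constant. ∎

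### Proof of Theorem 2(4)

We first show that every holomorphic vector field $\theta$ on $N$ comes from $\operatorname{Lie}T$.

Let $D_0,D_1,E$ be the vector fields generating $s$, $w$ and the off-diagonal entry in (3.1). They satisfy
$$D_0y_j=(2\tau-1)y_j,\qquad D_1y_j=\omega_jy_j,\qquad Ey_j=Ep_{ij}=0.$$
Locally on $U$, the field $\theta$ has holomorphic lifts $X$. Two lifts differ by a combination of $D_0,D_1,E$ with holomorphic coefficients. The group $G$ carries lifts to lifts, and it multiplies each $y_j$ and each $p_{ij}$ by a constant.

*Step 1: the second row.* Let $r\in\mathbb C^m$ satisfy $\sum r_j=\sum r_j\omega_j=0$. Then
$$f_r=\sum_j r_j\frac{Xy_j}{y_j}$$
does not depend on the lift. So it is a $G$-invariant meromorphic function on $U$.

The function $y_1\cdots y_mf_r$ is holomorphic on $U$, so by Lemma 5 it is a form of degree $m$. It vanishes on each subspace $\{y_i=y_j=0\}$, $i\neq j$, because it vanishes on the dense part of that subspace lying in $U$. Each of its monomials therefore omits at most one $y_j$. Thus $f_r$ is a linear combination of terms $u/y_j$, where $u$ is a matrix entry. The $2m$ characters of $A$ are distinct, so invariance forces $u=y_j$. Hence $f_r$ is constant.

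By linearity in $r$, we can write $f_r=\sum r_jc_j$ with constants $c_j$. Subtract from $\theta$ the field in $\operatorname{Lie}T$ that scales column $j$ at rate $c_j$. We may then assume that every $f_r$ is zero.

*Step 2: the minors.* Let $U'\subset U$ be the set where at least two of the $y_j$ are non-zero. Its complement in $\mathbb C^{2\times m}$ still has codimension at least three. Near a point where $y_iy_l\ne0$, $i\neq l$, add multiples of $D_0$ and $D_1$ to $X$ so that $Xy_i=Xy_l=0$. For any other $j$, take $r$ supported on $\{i,l,j\}$ with $r_j=1$. Then $f_r=0$ gives $Xy_j=0$.

So on $U'$ there are local lifts killing every $y_j$, and they are unique up to multiples of $E$. For these lifts,
$$Xp_{ij}=y_j\,Xx_i-y_i\,Xx_j$$
is a well-defined holomorphic function on $U'$, and $Xp_{ij}/p_{ij}$ is $G$-invariant. By Lemma 5, $Xp_{ij}$ is a quadratic form. As in Step 1, it vanishes on $\{y_i=y_j=0\}$, so each of its monomials is divisible by $y_i$ or $y_j$. Comparing $A$-characters leaves only $x_iy_j$ and $x_jy_i$. Invariance under $E$ then gives $Xp_{ij}=c_{ij}p_{ij}$ with $c_{ij}$ constant, that is,
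$$X(\sigma_i-\sigma_j)=c_{ij}(\sigma_i-\sigma_j).$$

Summing these equations around a triangle $i,j,l$ gives $c_{ij}=c_{jl}=c_{li}$. So all the $c_{ij}$ equal one constant $\kappa$. Subtract the field $\kappa\sum x_j\,\partial/\partial x_j\in\operatorname{Lie}T$. What remains of $X$ kills all $y_j$ and all $\sigma_i-\sigma_j$. Where all $y_j\neq0$, it is therefore a multiple of $E=\sum\partial/\partial\sigma_j$, and so it induces zero on $N$. This proves that $\theta$ comes from $\operatorname{Lie}T$.

*Step 3: the group.* By Bochner–Montgomery, $T\to\operatorname{Aut}^0(N)$ is now surjective. The group (4.1) acts freely on the set where all $y_j\ne0$ and $\sigma_1\ne\sigma_2$. So an element of $T$ preserving every $G$-orbit lies in $G\cap T=A$. Hence $A$ is closed and
$$\operatorname{Aut}^0(N)=T/A.$$
This group is abelian of complex dimension $m-1$. Since $A\cong\mathbb C^2$ is contractible, $\pi_1(T/A)=\mathbb Z^{m+1}$. A connected abelian Lie group is the product of a compact torus and a real vector space, so the maximal compact subgroup is a torus of dimension $m+1$. ∎

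### The remaining assertions of Theorem 2

A maximal torus action in the sense of Ishida [I] is an effective action of a compact torus $T_0$ by biholomorphisms, with $\dim T_0+\dim(T_0)_x=\dim_{\mathbb R}N$ at some point $x$. It requires $\dim T_0\ge2m-3>m+1$, which (4) forbids. Homogeneity is excluded by $m-1<2m-3$.

Assume (R), and suppose that $N$ is a Samelson-fibre bundle over a projective orbifold. By (3) the base is a point, so $N$ is a free finite quotient of a compact connected Lie group. Being simply connected, $N$ is that group, which is then semisimple. But then $H^3(N;\mathbb R)\ne0$, contradicting (1).

Finally, the fifth roots of unity satisfy (H). They satisfy (R) because their only integer relations are the multiples of $(1,1,1,1,1)$. Add further points of the circle one at a time, each outside the countable $\mathbb Q$-span of the previous ones. The weights remain distinct and non-antipodal, and (H) and (R) persist. This gives examples for every $m\ge5$ and completes the proof of Theorem 2. ∎
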